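\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.65cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\del}{\partial}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfm}{\mathsf m}
\newcommand{\tS}{t_{\mathrm S}}
\newcommand{\vs}{\varsigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The time and the sharp Gevrey order of analytic breakdown\\ at splash--squeeze singularities in ideal incompressible MHD}
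\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\'ordoba, Enciso and Hernandez found analytic data for the two-dimensional ideal plasma--vacuum system whose solution stays in a Sobolev space until the interface touches itself, and loses analyticity no later than that moment. We determine when analyticity is lost and how much regularity survives.

Take any analytic datum whose plasma magnetic field does not vanish on the interface. As long as the velocity is bounded in $C^7$ and the interface stays away from the walls, analyticity fails exactly at the first self-contact. Before contact, the radius of analyticity is at least a constant times the square root of the gap. The solution is bounded in the Gevrey class $G^2$ up to and including the contact time, whatever the geometry of the contact. Both exponents are optimal. If two arcs meet with order $2m$ and nonzero speed, the exact Gevrey order is $2m/(2m-1)$, and every $m\ge1$ is realized by analytic data.
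\end{abstract}

\tableofcontents

\section{Introduction}

A splash is a self-intersection of a free boundary that forms while the solution is still smooth. For water waves, even analyticity can survive it \cite{CCFGG}. C\'ordoba, Enciso and Hernandez \cite{CEH} discovered that this changes when the closing gap carries a magnetic field. For each $k$, their main theorem gives analytic data for the ideal plasma--vacuum system whose solution is bounded in $H^k$ up to a splash time $\tS$ and stops being analytic at some time $t_\star\in(0,\tS]$. They call this a \emph{splash--squeeze} singularity.

That theorem leaves three questions open. Is $t_\star=\tS$? What is the true regularity at time $\tS$, between $H^k$ and analytic? Do the analytic norms of the plasma blow up, or only those of the vacuum field? We answer these questions for general analytic data, with no assumption of closeness to a splash.

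\subsection{The ideal MHD system}

We use the geometry of \cite{CEH}. Let $\T=\R/2\pi\mathbb Z$. The chamber is the part of $\T\times\R$ between the floor $\{x_2=0\}$ and a horizontal wall $\cW_1$, with a disc removed. The boundary of the disc is $\cW_2$, and $\cW=\cW_1\cup\cW_2$. The plasma fills the annulus $\Omega(t)$ between the floor and a closed curve $\Gamma(t)$ that moves with the fluid. The vacuum $\cV(t)$ is bounded by $\Gamma(t)$ and $\cW$. The equations are
\begin{equation}\label{MHD}
\begin{aligned}
&\del_tu+u\cdot\nabla u=b\cdot\nabla b-\nabla p,\quad \del_tb+u\cdot\nabla b=b\cdot\nabla u,\quad \nabla\cdot u=\nabla\cdot b=0&&\text{in }\Omega(t),\\
&\nabla\cdot h=\nabla^\perp\cdot h=0&&\text{in }\cV(t),\\
&n\cdot b=n\cdot h=0,\quad p=\tfrac12|h|^2&&\text{on }\Gamma(t).
\end{aligned}
\end{equation}
The fields $u,b$ are tangent to the floor and $h$ is tangent to $\cW$. The circulation of $h$ along $\cW_i$ is a fixed constant $\eta_i>0$, taken from left to right on $\cW_1$ and counterclockwise on $\cW_2$. Thus $\Gamma(t)$ determines $h(t)$.

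An \emph{analytic datum} consists of an embedded analytic curve $\Gamma_0$ and analytic fields $u_0,b_0$ on $\overline{\Omega_0}$ that satisfy these constraints, with $b_0\ne0$ on $\Gamma_0$. Let $\Sigma=\T\times[-1,0]$, with points $a=(\theta,\psi)$. Fix an orientation-preserving analytic diffeomorphism $X^0:\Sigma\to\overline{\Omega_0}$ taking $\{\psi=0\}$ to $\Gamma_0$, and let $X(t,a)$ be the trajectory starting at $X^0(a)$. We write
\[
Z=(X,U,B)=(X,u\circ X,b\circ X),\qquad \gamma=X|_{\psi=0},\qquad H=h\circ\gamma,\qquad Q=\tfrac12|H|^2 .
\]
So $Q$ is the pressure on the interface. The gap is measured by the chord--arc constant
\[
\delta(t)=\min\Big\{1,\ \inf_{s\le t}\ \inf_{\theta\ne\theta'}\frac{|\gamma(s,\theta)-\gamma(s,\theta')|}{|\theta-\theta'|}\Big\}.
\]
A classical solution on $[0,T)$, $T<\infty$, is \emph{regular} if $\Gamma(t)$ is embedded for $t<T$, its distance to $\cW$ is bounded below, and $\sup_{t<T}\|u(t)\|_{C^7(\Omega(t))}<\infty$. A family of functions is \emph{bounded in $G^\sigma$} if $\|\nabla^nf\|_\infty\le C^{n+1}n!^\sigma$ for all $n$, with a single $C$. The class $G^1$ is the analytic class.

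\subsection{Main results and strategy of the proof}

\begin{theorem}\label{T1}
Every regular solution on $[0,T)$ with an analytic datum has the following properties.
\begin{enumerate}
\item \emph{Persistence of analyticity:} $Z$ is real analytic on $[0,T)\times\Sigma$. There is $C$ such that, for all $t<T$ and $n\ge1$,
\begin{equation}\label{main}
\|\nabla^nZ(t)\|_{L^\infty(\Sigma)}+\|\nabla^nh(t)\|_{L^\infty(\cV(t))}\le C^n\,n!\,\min\{n,\ \delta(t)^{-1/2}\}^n .
\end{equation}
\item \emph{Persistence of Gevrey regularity:} $Z$ and $H$ are $C^\infty$ in space and time up to $t=T$, and $Z,h$ are bounded in $G^2$ on $[0,T]$.
\item \emph{Breakdown exactly at contact:} If $\Gamma(T)$ is embedded, the solution continues analytically past $T$. Otherwise $Q(T)$ is not analytic, and $\gamma(t)$ is unbounded in $G^1$ as $t\to T$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the contact set, the order of contact or the closing speed. In particular, $t_\star=\tS$ for solutions as in \cite[Theorem~1.1]{CEH} with $k\ge9$.

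We say that a regular solution has a \emph{splash of order $2m$} at $\tS=T$ if the following holds. The curve $\gamma(\tS)$ has exactly one double point $p_{\mathrm S}=\gamma(\tS,\theta_+)=\gamma(\tS,\theta_-)$. In orthonormal coordinates $(y,y')$ centered there, the vacuum is locally $\{f_-(t,y)<y'<f_+(t,y)\}$, and the gap $w=f_+-f_-$ satisfies
\[
w(\tS,y)=c\,y^{2m}+O(y^{2m+1}),\quad c>0,\qquad \del_tw(\tS,0)<0 .
\]

\begin{theorem}\label{T2}
Suppose that a regular solution with an analytic datum has a splash of order $2m$. Put $\sigma_m=2m/(2m-1)$ and $\rho=(\tS-t)^{1/2m}$.
\begin{enumerate}
\item \emph{Upper bound:} Estimate \eqref{main} holds with the minimum replaced by $\min\{n^{\sigma_m-1},\rho^{-1}\}$. In particular, $Z$ and $h$ are bounded in $G^{\sigma_m}$ on $[0,\tS]$.
\item \emph{Sharp Gevrey order:} If $\sigma<\sigma_m$, then neither $h(\tS)$ nor $Q(\tS)$ is in $G^\sigma$, and $\gamma(t)$ is unbounded in $G^\sigma$ as $t\to\tS$.
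\item \emph{Sharp radius:} There are $c,A>0$ such that, for $t$ near $\tS$, $Q(t)$ has a uniformly bounded holomorphic extension to $|\operatorname{Im}\theta|<c\rho$, while any holomorphic extension to $|\operatorname{Im}\theta|<A\rho$ has supremum at least $\exp(c\rho^{1-2m})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
For every $m\ge1$ there is an analytic datum whose solution is regular and has a splash of order $2m$. At time $\tS$ the vacuum has two components, and $h$ vanishes only at $p_{\mathrm S}$. For $m=1$ this holds on a nonempty set of analytic data that is open in the $C^{10}$ topology.
\end{theorem}

The case $m=1$ shows that both exponents in \eqref{main} are optimal. Taking $m$ large shows that analyticity can break down while the solution stays bounded in any prescribed class $G^\sigma$, $\sigma>1$. We have not optimized the space $C^7$. Also, our statements about $\gamma$ concern its norms as $t\to\tS$. We do not prove that the single curve $\Gamma(\tS)$ fails to be analytic.

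The mechanism is as follows. Where the vacuum has width $w$, the field is at most of size $\exp(-c/\sqrt w)$. Each variation of the interface in a general direction costs a factor $w^{-1}$, and this count would give only $G^3$. We therefore differentiate the equations along reparametrizations that slide two facing arcs in the same physical direction. The first variation then costs only $w^{-1/2}$. Since
\[
\sup_{w\ge\delta}w^{-n/2}e^{-c/\sqrt w}\le C^n\min\{n,\delta^{-1/2}\}^n,
\]
this explains \eqref{main}. Proposition~\ref{vac} turns the count into an estimate for the entire Taylor series of the map $\gamma\mapsto H$. A linear estimate without loss of derivatives, uniform in the gap, then closes an induction on the number of derivatives.

\subsection{Literature review}

Splash singularities were constructed for water waves in \cite{CCFGG}, for the three-dimensional Euler equations in \cite{CS}, and for viscous MHD in \cite{HY}. Luo and Yang \cite{LY} recently obtained self-intersections for three-dimensional ideal MHD with surface tension and no vacuum field. Hao \cite{Hao} gave a conditional criterion that excludes splashes between two fluids. For local well-posedness of the plasma--vacuum problem in Sobolev spaces, see \cite{SWZ}, and \cite{LL} in two dimensions.

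The closest work is \cite{CEH}. We owe to it the setting and three ideas: the rapid decay of $h$ in the pinch, its use to absorb negative powers of the gap, and the reduction to a wave equation on the interface through a cancellation between the two Dirichlet-to-Neumann maps. We reprove what we need and use no result of \cite{CEH}. Unlike that paper, we do not require the magnetic lines to foliate the plasma.

Propagation of analyticity is classical for the Euler equations \cite{BB,KV} and for hyperbolic systems \cite{AM}. For analytic theories of ideal MHD on the torus, current-vortex sheets and water waves, see \cite{CX}, \cite{Pierre} and \cite{ABZ}. Exponential decay in narrow regions is also known \cite{LLBY}, and we prove it by Agmon's method \cite{Agmon}. Our reparametrizations are a version of the parameter trick \cite{Angenent}. The induction on derivatives follows the pattern of \cite{Friedman}, and the unequal weights on normal and tangential derivatives are as in \cite{KV}. The main new point is the multilinear vacuum estimate, together with the reparametrizations adapted to it.

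\subsection{Organization of the paper}

Section~\ref{S2} fixes the Lagrangian formulation and the geometry. Section~\ref{S3} contains the vacuum estimates, and Section~\ref{S4} treats the linearized system. Section~\ref{S5} proves the smooth, Gevrey and analytic bounds. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S6}, and Theorem~\ref{T3} in Section~\ref{S7}.

\section{General setup}\label{S2}

\subsection{The Lagrangian system}

Let $D$ be the vector field on $\Sigma$ defined by $DX^0=b_0\circ X^0$. It is analytic and tangent to $\del\Sigma$. On $\{\psi=0\}$ it equals $\sfb(\theta)\del_\theta$ with $\sfb\neq0$. The induction equation says that $B=DX$. Put $\{f,g\}=f_\theta g_\psi-f_\psi g_\theta$ and $J=\{X_1,X_2\}$, and define
\[
\cB(X,V)=\big(\{V_1,X_2\}+\{X_1,V_2\},\ \{V_1,X_1\}+\{V_2,X_2\}\big)=J\,(\operatorname{div}_XV,\operatorname{curl}_XV).
\]
The subscript $X$ means that derivatives are taken in the Eulerian variable. The Jacobian $J$ does not depend on time. The pressure gradient $P=\nabla p\circ X$ solves
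\begin{equation}\label{P}
\cB(X,P)=\big(2\{U_1,U_2\}-2\{B_1,B_2\},0\big),\qquad B\cdot P|_{\psi=0}=DQ,\qquad P_2|_{\psi=-1}=0,
\end{equation}
and \eqref{MHD} becomes
\begin{equation}\label{F}
\del_tZ=F(Z):=(U,\ DB-P,\ DU).
\end{equation}
Conversely, suppose that $Z$ solves \eqref{F} and satisfies the constraints initially. Then $B=DX$ for all time. The divergences $d_U=\operatorname{div}_XU$ and $d_B=\operatorname{div}_XB$ obey
\[
\del_td_U=Dd_B+d_B^2-d_U^2,\qquad \del_td_B=Dd_U,
\]
so they vanish. Finally, $P$ is curl-free with zero circulation, so it is the gradient of a function equal to $Q$ on the interface. Thus we recover \eqref{MHD}.

We write $|f|_k$ for the $C^{k,1/2}$ norm on $\Sigma$ or $\T$. Norms of $X$ refer to the periodic map $X-(\theta,0)$. Let $Y$ be the space of triples $Z$ whose three vector fields have zero second component on $\{\psi=-1\}$, with norm
\[
\|Z\|_Y=|Z|_2+|\gamma|_3 .
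\]
With $\del_*=\psi(1+\psi)\del_\psi$, put $\|Z\|_{Y^n}=\sum_{i+j\le n}\|\del_\theta^i\del_*^jZ\|_Y$.

A real state $Z$ is \emph{admissible}, with constant $K$, if $X$ embeds $\Sigma$ as a plasma region, $B=DX$, $\|Z\|_{Y^3}\le K$, and $J$, $|\sfb|$, $\operatorname{dist}(\Gamma,\cW)\ge1/K$. A regular solution is admissible with one $K$ for all $t<T$. Indeed, $X$ and $U$ are bounded in $C^7$ by Gronwall's inequality, and $B=DX$ is bounded in $C^6$.

Constants $c,C$ may depend on $K$, $D$, $m$, the chamber, the $\eta_i$ and the length of the time interval. \emph{They do not depend on the gap}, unless this is stated.

\begin{lemma}\label{ell}
Let $Z$ be admissible and $k\ge1$, and let constants depend on $|Z|_k$. The operator
\[
L_ZV=\big(\cB(X,V),\ B\cdot V|_{\psi=0},\ V_2|_{\psi=-1}\big)
\]
is an isomorphism from $C^{k,1/2}(\Sigma)$ onto $C^{k-1,1/2}(\Sigma)\times C^{k,1/2}(\T)^2$, and $\|L_Z^{-1}\|\le C$. Hence the solution $P$ of \eqref{P} is a bounded holomorphic function of $(Z,DQ)\in C^{k,1/2}$, for $Z$ in a complex ball of radius $c$ and $DQ$ in a bounded set. Moreover, if $N$ is the outer unit normal,
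\begin{equation}\label{divcurl}
|V|_k\le C\big(|\cB(X,V)|_{k-1}+|(N\cdot V)|_{\del\Sigma}|_k+\|V\|_\infty\big).
\end{equation}
\end{lemma}

\begin{proof}
Use the flat metric that $X$ induces on $\Sigma$. It does not see how close $\Gamma$ is to itself. In the local charts given by $X$, the boundary is uniformly $C^{k+1,1/2}$, because $\gamma_\theta=B/\sfb$.

Look for $V=\nabla_Xv_1+\nabla_X^\perp v_2$, with $v_1=0$ on the top and $v_2=0$ on the floor. The data of $L_Z$ prescribe the two Laplacians, and the normal derivative of each $v_i$ on the other boundary component. The Lax--Milgram lemma and Schauder estimates solve these two mixed problems. An element of the kernel has zero circulation, so it is the gradient of a harmonic function that is constant on the top and has zero normal derivative on the floor. It therefore vanishes.

Holomorphy follows from a Neumann series, since $L_Z$ is affine in $Z$. Inequality \eqref{divcurl} is the Schauder estimate for the div--curl system \cite{ADN}.
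\end{proof}

\subsection{The width of the vacuum}

For admissible $Z$ there is $r_0>0$ such that $X$ is uniformly bi-Lipschitz on label balls of radius $2r_0$. So the floor and each short arc of $\Gamma$ have a collar of uniform thickness on the plasma side. By injectivity, no other part of $\Gamma$ enters this collar. Two arcs can thus approach each other only across the vacuum.

A positive function with bounded second derivative satisfies $|w'|\le C\sqrt w$ in the interior of its interval. Hence disjoint arcs at distance $\varepsilon$ make an angle $O(\sqrt\varepsilon)$. In other words, the condition
\begin{equation}\label{angle}
\text{the tangent lines at $\gamma(\theta)$ and $\gamma(\theta')$ make an angle at most }C|\gamma(\theta)-\gamma(\theta')|^{1-\mu}
\end{equation}
\emph{always holds with $\mu=1/2$}. Throughout, $\mu=1/(2m)$ for an integer $m\ge1$.

Fix $r\ll\min\{r_0,1/K\}$. For $x_0\in\Gamma$, either the disc $B(x_0,r^2)$ meets only the arc through $x_0$, or $x_0$ lies on a \emph{neck}. The latter means that, in a square of size $r$ around $x_0$, the vacuum is the region between two nearly flat graphs $f_-<f_+$. For $x\in\overline\cV$ define
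\[
\omega(x)=\min\Big\{r^2,\ \min_{|\theta-\theta'|\ge r_0}\big(|x-\gamma(\theta)|+|x-\gamma(\theta')|\big)\Big\}.
\]
This function is Lipschitz and constant near $\cW$. It is comparable to $w=f_+-f_-$ in a neck, and it is bounded below by $c$ times the chord--arc constant. Where $\omega<r^2$, it is the sum of the distances to two arcs. Its gradient is then the sum of two nearly opposite unit normals, taken at points at most $\omega$ apart. So \eqref{angle} implies
\begin{equation}\label{gradw}
|\nabla\omega|\le C\omega^{1-\mu}.
\end{equation}

\subsection{Reparametrizations}

Let $\chi_1,\dots,\chi_{d-1}$ be real functions of $(t,\theta)$ with all derivatives bounded and $\sum\chi_i^2\ge c$. They need not be analytic. For small $\lambda\in\R^d$ put
\[
\zeta=\sum_{i<d}\lambda_i\chi_i,\qquad g_\lambda(\theta,\psi)=\big(\theta+\zeta,\ \psi+\lambda_d\psi(1+\psi)\big),\qquad Z^\lambda=Z\circ g_\lambda .
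\]
The coefficient of $\lambda^\beta$, $\beta=(\beta',\beta_d)$, in the Taylor series of $Z^\lambda$ is
\[
Z_\beta=\frac1{\beta!}\,\chi^{\beta'}\,(\psi(1+\psi))^{\beta_d}\,\del_\theta^{|\beta'|}\del_\psi^{\beta_d}Z .
\]
We define $\gamma_\beta$ in the same way. The maps $\gamma\mapsto H$ and $(Z,D)\mapsto P$ commute with changes of labels. Therefore
\begin{equation}\label{Flambda}
\del_tZ^\lambda=F(\lambda,Z^\lambda),
\end{equation}
where $F(\lambda,Z)$ is obtained from $F(Z)$ by replacing $D$ with $g_\lambda^*D$ and adding $\zeta_t(1+\zeta_\theta)^{-1}\del_\theta Z$. Since $D$ is analytic and tangential, $g_\lambda^*D$ is a combination of $\del_\theta$ and $\del_*$ whose coefficients are holomorphic in $\lambda$, with values in $C^{k,1/2}$.

With $a_i=\chi_i/\sum_j\chi_j^2$, the chain rule gives
\begin{equation}\label{chain}
\del_\theta Z^\lambda=(1+\zeta_\theta)\sum_{i<d}a_i\del_{\lambda_i}Z^\lambda,\qquad \del_*Z^\lambda=(1+\lambda_d(1+2\psi))\del_{\lambda_d}Z^\lambda .
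\end{equation}
Set $s_n=\sum_{|\beta|=n}\|Z_\beta\|_Y$. Comparing coefficients in \eqref{chain}, and expanding $(\sum a_i\chi_i)^n=1$, we get for $n\ge1$
\begin{equation}\label{sn}
\sum_{|\beta|=n}\|Z_\beta\|_{Y^1}\le Cn(s_n+s_{n+1}),\qquad \del_\theta^nZ=n!\sum_{|\beta|=n,\ \beta_d=0}a^{\beta'}Z_\beta .
\end{equation}

\section{Pinch domain estimates}\label{S3}

Let $Z$ be admissible and satisfy \eqref{angle}. Let $\delta\in(0,1]$ be a lower bound for the chord--arc constant of $\gamma$. Define
\begin{equation}\label{Mn}
M_0=1,\qquad M_n=\prod_{i=1}^n\min\{i^{1/(2m-1)},\ \delta^{-\mu}\}.
\end{equation}
The factors are nondecreasing in $i$, so
\begin{equation}\label{logconv}
M_iM_j\le M_qM_{i+j-q}\qquad(0\le q\le\min\{i,j\}).
\end{equation}
Also, $M_n$ agrees with $\min\{n^{1/(2m-1)},\delta^{-\mu}\}^n$ up to a factor $C^n$.

Fix $k\ge1$, and let constants depend on $|\gamma|_{k+1}$. For a displacement $\xi:\T\to\C^2$ and an integer $1\le p\le2m$, put
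\[
\|\xi\|_{(p)}=|\xi|_{k+1}+\sup_{\theta\ne\theta'}\frac{|\xi(\theta)-\xi(\theta')|}{|\gamma(\theta)-\gamma(\theta')|^{1-p\mu}} .
\]
For $p=2m$ this is equivalent to $|\xi|_{k+1}$. For smaller $p$ it records that $\xi$ moves facing arcs by nearly the same amount.

\begin{proposition}\label{vac}
For $|\xi|_{k+1}\le c\delta$ there is a convergent expansion $H(\gamma+\xi)=\sum_{j\ge0}H_j[\xi,\dots,\xi]$, where the $H_j$ are symmetric multilinear maps. For any $p_1,\dots,p_j$, with $S=\sum p_i$,
\begin{equation}\label{vacest}
\big|H_j[\xi_1,\dots,\xi_j]\big|_k+\big\|e^{c(\omega\circ\gamma)^{\mu-1}}H_j[\xi_1,\dots,\xi_j]\big\|_\infty\le C^{j+1}M_S\prod_{i=1}^j\|\xi_i\|_{(p_i)} .
\end{equation}
On $\cW$, the field $h$ is bounded by $C$ and its first variation by $C|\xi|_{k+1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: Weighted solvability.} Let $\cK$ be the space of $v\in H^1(\cV)$ that vanish on $\Gamma$ and are constant on each wall. Then $h=-\nabla^\perp\phi$, where $\phi\in\cK$ solves
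\begin{equation}\label{phi}
\int_\cV\nabla\phi\cdot\nabla v=\eta_1v|_{\cW_1}+\eta_2v|_{\cW_2}\qquad(v\in\cK).
\end{equation}
For $v\in\cK$ we have
\begin{equation}\label{hardy}
\|v/\omega\|_{L^2}\le C\|\nabla v\|_{L^2}.
\end{equation}
In a neck this is Poincar\'e's inequality on segments across the gap. Elsewhere $\omega\ge c$, and we use Poincar\'e's inequality on the whole cylinder, after extending $v$ by zero to the plasma and by a constant to the disc.

Let $|E|_{k,x}$ be the $C^{k,1/2}$ norm of $E(x+\omega(x)\,\cdot)$ on the vacuum part of a ball of small fixed radius. Such a ball meets at most one boundary arc. Let $\Phi$ be Lipschitz and constant near $\cW$, with $|\nabla\Phi|\le\kappa_0/\omega$. Define
\[
\|E\|_\Phi=\|e^\Phi E\|_{L^2(\cV)}+\sup_x e^{\Phi(x)}\omega(x)|E|_{k,x}.
\]
Define $\cR E=\nabla v$, where $v\in\cK$ and $\int\nabla v\cdot\nabla\varphi=\int E\cdot\nabla\varphi$ for all $\varphi\in\cK$. Test with $\varphi=e^{2\Phi}\bar v$ and apply \eqref{hardy} to $e^\Phi v$. For small $\kappa_0$ this gives $\|e^\Phi\nabla v\|_{L^2}\le C\|e^\Phi E\|_{L^2}$. On the balls above, $\Phi$ varies by $O(1)$ and the rescaled boundary is uniformly $C^{k+1,1/2}$. Local Schauder estimates therefore give
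\begin{equation}\label{R}
\|\cR E\|_\Phi\le C\|E\|_\Phi,
\end{equation}
uniformly over all such $\Phi$. By \eqref{gradw}, the weight $\Phi_0=\kappa\omega^{\mu-1}$ is allowed if $\kappa$ is small. The same argument applied to \eqref{phi} gives $\|\nabla\phi\|_{\Phi_0}\le C$.

\emph{Step 2: Moving the interface.} We extend $\xi\circ\gamma^{-1}$ linearly to a field $\tilde\xi$ on $\cV$ that vanishes near $\cW$. In a neck use
\[
\tilde\xi(y,y')=\xi_-(y)+\frac{y'-f_-(y)}{w(y)}\big(\xi_+(y)-\xi_-(y)\big),
\]
where $\xi_\pm$ are the values on the two graphs. Near a single arc, extend constantly in a transversal direction. Patch these with a partition of unity of uniform scale. Since $|\xi_+-\xi_-|\le w^{1-p\mu}\|\xi\|_{(p)}$, we obtain
\begin{equation}\label{ext}
|\nabla\tilde\xi|_{k,x}\le C\omega(x)^{-p\mu}\|\xi\|_{(p)} .
\end{equation}
For real $\xi$ with $|\xi|_{k+1}\le c\delta$, the map $\Psi=\mathrm{id}+\tilde\xi$ takes $\cV$ onto the vacuum of $\gamma+\xi$. Let $\phi^\xi$ be the pullback of the new potential. It solves \eqref{phi} with the coefficient matrix $\mathsf A=\det(\nabla\Psi)(\nabla\Psi)^{-1}(\nabla\Psi)^{-\mathrm t}$. Hence
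\[
\nabla\phi^\xi=\sum_{i\ge0}\big(-\cR(\mathsf A-I)\big)^i\nabla\phi,\qquad H(\gamma+\xi)=-\big((\nabla\Psi)^{-\mathrm t}\nabla\phi^\xi\big)^\perp\circ\gamma .
\]
Expand $\mathsf A$ and $(\nabla\Psi)^{-\mathrm t}$ in powers of $\nabla\tilde\xi$. The $j$-linear term is a sum of at most $C^j$ expressions. Each is obtained from $\nabla\phi$ by $j$ multiplications, by entries of $\nabla\tilde\xi_1,\dots,\nabla\tilde\xi_j$, and at most $j$ applications of $\cR$. Symmetrization is an average and does not increase the bounds.

\emph{Step 3: Paying for the negative powers of $\omega$.} For $j\ge1$ put
\[
\omega_*=\max\big\{(\kappa/S)^{1/(1-\mu)},\ \min\omega\big\},\qquad \Phi_q=\Phi_0-q\mu\log^+(\omega_*/\omega)\quad(0\le q\le S).
\]
If $\omega_*=\min\omega$, then $\Phi_q=\Phi_0$. Otherwise $S\omega_*^{1-\mu}=\kappa$, and \eqref{gradw} gives
\[
|\nabla\Phi_q|\le C\kappa/\omega+CS\omega^{-\mu}\mathbf 1_{\{\omega<\omega_*\}}\le C\kappa/\omega .
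\]
So \eqref{R} holds for all these weights, with a single constant. Next,
\[
\omega^{-p\mu}e^{\Phi_{q+p}}\le\omega_*^{-p\mu}e^{\Phi_q}.
\]
By \eqref{ext}, multiplication by an entry of $\nabla\tilde\xi_i$ therefore maps the $\Phi_q$ norm to the $\Phi_{q+p_i}$ norm, with bound $C\omega_*^{-p_i\mu}\|\xi_i\|_{(p_i)}$. Each expression in Step 2 thus has $\Phi_S$ norm at most
\[
C^{j+1}\omega_*^{-\mu S}\prod\|\xi_i\|_{(p_i)}\le C^{j+1}M_S\prod\|\xi_i\|_{(p_i)} .
\]
Here we used $\min\omega\ge c\delta$, $\mu/(1-\mu)=1/(2m-1)$ and $S\le2mj$.

Finally, $\Phi_S\ge\Phi_0/2$. Indeed, where $\omega<\omega_*$ put $v=(\omega_*/\omega)^{1-\mu}$. Then $\Phi_0=Sv$ and $\mu\log(\omega_*/\omega)\le\log v\le v/2$. The remaining factor $e^{-\Phi_0/2}$ absorbs the fixed power of $\omega$ lost in passing from scaled to ordinary H\"older norms. This proves \eqref{vacest}. Convergence follows by taking $p_i=2m$, for which $M_S\le\delta^{-j}$. The bounds on $\cW$ follow from the same estimates, since $\tilde\xi=0$ near $\cW$.
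\end{proof}

For $\Theta=(\lambda,W)\in\C^d\times Y^1$, let $\xi$ be the trace on $\{\psi=0\}$ of the first component of $W$. Put $\|\Theta\|_{(p)}=|\lambda|+\|W\|_{Y^1}+\|\xi\|_{(p)}$, with $k=3$.

\begin{corollary}\label{Fj}
There is an expansion $F(\lambda,Z+W)=\sum_jF_j[\Theta,\dots,\Theta]$, convergent in $Y$ for $\|\Theta\|_{(2m)}\le c\delta$, with
\[
\|F_j[\Theta_1,\dots,\Theta_j]\|_Y\le C^{j+1}M_S\prod_i\|\Theta_i\|_{(p_i)},\qquad S=\sum_i p_i .
\]
For $j\le4$, the bound depends on $D$ only through its $C^{10}$ norm.
\end{corollary}

\begin{proof}
By Lemma~\ref{ell}, $F$ is a bounded holomorphic function of $(\lambda,Z,H)\in\C^d\times Y^1\times C^{3,1/2}$ on a ball of uniform size. Substitute the series for $H$. Then use Cauchy's estimates, \eqref{vacest}, and the case $q=0$ of \eqref{logconv}.
\end{proof}

\section{The linearized wave system}\label{S4}

Let $\cH$ be the Hilbert transform on $\T$, with symbol $-i\operatorname{sgn}n$. It is bounded on every $C^{k,1/2}$. If $f\in C^5$, the commutator $[\cH,f]$ has a $C^4$ kernel, and so maps $L^\infty$ to $C^4$. In this section we identify $\R^2$ with $\C$ and take $\mu=1/2$. Admissibility bounds $|\gamma|_6$, and hence $|H|_5$.

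\begin{lemma}\label{hilb}
Let $f$ be holomorphic, and H\"older continuous up to the boundary, either in $\cV$ or in $\Omega$.
\begin{enumerate}
\item In $\cV$, we have $\|(\cH+i)(f\circ\gamma)\|_{C^4}\le C\sup_{\del\cV}\omega^{-5}|f|$.
\item In $\Omega$, we have $\|(\cH-i)(f\circ\gamma)\|_{C^4}\le C\sup_\Omega|f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\cV$, apply the Cauchy--Plemelj formula with the periodic kernel $\frac12\cot\frac{z'-z}2$. Apart from the smooth integrals over $\cW$, it expresses $(\cH+i)(f\circ\gamma)$ as a constant times the integral of $f(\gamma(\theta'))$ against
\[
\frac{\gamma_\theta(\theta')}2\cot\frac{\gamma(\theta')-\gamma(\theta)}2-\frac12\cot\frac{\theta'-\theta}2=\del_{\theta'}\log\frac{\sin((\gamma(\theta')-\gamma(\theta))/2)}{\sin((\theta'-\theta)/2)} .
\]
For $|\theta-\theta'|\le r_0$, this kernel has four bounded derivatives in $\theta$. Otherwise $|\gamma(\theta)-\gamma(\theta')|\ge\omega(\gamma(\theta'))$, so these derivatives are $O(\omega(\gamma(\theta'))^{-5})$. This proves the first claim.

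In $\Omega$, fix $\theta_0$. Multiply $f$ by a cutoff that is supported in the plasma collar at $\gamma(\theta_0)$ and equals $1$ near that point. Apply the Cauchy--Pompeiu formula. The orientation is reversed, only one arc contributes, and the area integral is smooth near $\gamma(\theta_0)$. The part of $f\circ\gamma$ removed by the cutoff has a smooth Hilbert transform near $\theta_0$.
\end{proof}

\begin{proposition}\label{lin}
Let $Z$ be an admissible solution of \eqref{F}. If $W\in C^1_tY\cap C^0_tY^1$ solves $\del_tW=F'(Z)W+f$, then
\[
\|W(t)\|_Y\le C\Big(\|W(0)\|_Y+\int_0^t\|f\|_Y\Big).
\]
\end{proposition}

\begin{proof}
Write $W=(\dot X,\dot U,\dot B)$ and $\xi=\dot X|_{\psi=0}$. Dots also denote the induced variations of $h,H,Q,P$. Let $\Pi=L_Z^{-1}(0,D\dot Q,0)$. This field is divergence- and curl-free, and $\gamma_\theta\cdot\Pi=\dot Q_\theta$ on the interface. By Lemma~\ref{ell} and Proposition~\ref{vac},
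\[
|\dot P-\Pi|_2+|\Pi|_1\le C\|W\|_Y .
\]
On the interface put
\[
\nu_1=N\cdot\dot U,\qquad \nu_2=N\cdot\xi_\theta,\qquad \nu_3=N\cdot\dot B,\qquad \alpha=|H|^2/|\gamma_\theta|^2 .
\]

\emph{Step 1: The principal part of $N\cdot\Pi$.} We write $\equiv$ for equality up to terms bounded in $C^{3,1/2}$ by $C|\xi|_3$. The conjugate of $\dot h$ is holomorphic in $\cV$, and its trace is $\overline{\dot H}-\overline{H_\theta}\,\xi/\gamma_\theta$. By \eqref{vacest} and the identity $H_\theta=H_1[\gamma_\theta]$, this trace is bounded by $C\omega^5|\xi|_3$. Lemma~\ref{hilb} and the commutator bound give
\[
(\cH+i)\big(\gamma_\theta\overline{\dot H}\big)\equiv0 .
\]
Varying the tangency condition $\operatorname{Im}(\gamma_\theta\overline H)=0$ gives $\operatorname{Im}(\gamma_\theta\overline{\dot H})=-(H\cdot\gamma_\theta)\nu_2/|\gamma_\theta|$. Hence
\[
\gamma_\theta\cdot\dot H\equiv\frac{H\cdot\gamma_\theta}{|\gamma_\theta|}\cH\nu_2,\qquad \dot Q=H\cdot\dot H\equiv\frac{|H|^2}{|\gamma_\theta|}\cH\nu_2 .
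\]
On the plasma side, $\overline\Pi$ is holomorphic and $\gamma_\theta\overline\Pi=\dot Q_\theta-i|\gamma_\theta|N\cdot\Pi$. The second part of Lemma~\ref{hilb} gives $|\gamma_\theta|N\cdot\Pi\equiv\del_\theta\cH\dot Q$. Since $\cH^2=-1$ modulo constants, we conclude that
\begin{equation}\label{cancel}
|N\cdot\Pi+\alpha\,\del_\theta\nu_2|_2\le C|\xi|_3 .
\end{equation}

\emph{Step 2: Transport equations.} Let $O_k$ denote terms bounded in $C^{k,1/2}$ by $C(\|W\|_Y+\|f\|_Y)$. By \eqref{cancel},
\[
\del_t\nu_1=\sfb\,\del_\theta\nu_3+\alpha\,\del_\theta\nu_2+O_2,\qquad \del_t\nu_2=\del_\theta\nu_1+O_2,\qquad \del_t\nu_3=\sfb\,\del_\theta\nu_1+O_2 .
\]
Put $\nu=\sfb\nu_3+\alpha\nu_2$ and $\sfc=(\sfb^2+\alpha)^{1/2}\ge1/K$. The functions $\sfc,\sfc_\theta,\sfc_t$ are bounded in $C^{2,1/2}$, because $H_t=H_1[U|_{\psi=0}]$. Therefore
\[
(\del_t\mp\sfc\del_\theta)(\nu\pm\sfc\nu_1)=O_2 .
\]
The defect $e=(\dot B-D\dot X)|_{\psi=0}$ satisfies $\del_te=O_2$.

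In the interior, let $q^\pm=(\operatorname{div}_X,\operatorname{curl}_X)(\dot U\pm\dot B)$. The field $\Pi$ does not contribute to the equation for $q^\pm$. The commutator $[\del_t\mp D,\nabla_X]$ is a first-order operator with coefficients $\nabla_X(U\mp B)\in C^{1,1/2}$. Hence
\[
(\del_t\mp D)q^\pm=O_1,\qquad \del_t\dot X=O_2,\qquad \del_t(\dot U,\dot B)=O_1 .
\]

\emph{Step 3: Closing the estimate.} Integrate along characteristics. The quantity
\[
\mathcal E=|\dot X|_2+\|(\dot U,\dot B)\|_\infty+|e|_2+\sum_\pm\big(|q^\pm|_1+|\nu\pm\sfc\nu_1|_2\big)
\]
satisfies $\mathcal E(t)\le C\mathcal E(0)+C\int_0^t(\|W\|_Y+\|f\|_Y)$. Clearly $\mathcal E\le C\|W\|_Y$. Conversely, $\nu$ and $N\cdot e=\nu_3-\sfb\nu_2$ determine $\nu_3$, since $\sfc\ge1/K$. Then \eqref{divcurl} bounds $\dot U$ and $\dot B$ in $C^{2,1/2}$, and $\xi_\theta=(\dot B-e)/\sfb$ bounds $|\xi|_3$. Thus $\|W\|_Y\le C\mathcal E$, and Gronwall's inequality finishes the proof.
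\end{proof}

\section{Smooth, Gevrey and analytic bounds}\label{S5}

\subsection{From the interface to the interior}

Once $Q$ is known, the plasma equations lose no derivatives.

\begin{lemma}\label{bulk}
Let $Z$ be an admissible solution with an analytic datum.
\begin{enumerate}
\item If $Q$ is bounded in every $C^k(\T)$, then $Z$ is bounded in every $C^k(\Sigma)$.
\item If $|\del_\theta^nDQ|_1\le A^{n+1}n!M_n$ for all $n$, with $M_n$ as in \eqref{Mn}, then $|\del^\beta Z|_1\le C^{|\beta|+1}|\beta|!M_{|\beta|}$ for all $\beta$. Here $C$ depends on $A$ and the datum, but not on $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $Z^\pm=U\pm B$, the system reads
\begin{equation}\label{elsasser}
\del_tX=\tfrac12(Z^++Z^-),\qquad(\del_t\mp D)Z^\pm=-P .
\end{equation}
Differentiating \eqref{P} gives $\cB(X,\del^\beta P)=R_\beta$, where
\[
R_\beta=\del^\beta\big(2\{U_1,U_2\}-2\{B_1,B_2\},0\big)-\sum_{0<\beta'\le\beta}\binom\beta{\beta'}\cB(\del^{\beta'}X,\del^{\beta-\beta'}P).
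\]
If $\beta=(n,0)$, we can also differentiate the boundary conditions, and Lemma~\ref{ell} gives
\begin{equation}\label{tang}
|\del^\beta P|_1\le C\Big(|R_\beta|_0+|\del_\theta^nDQ|_1+\sum_{j\ge1}\binom nj|\del_\theta^jB|_1|\del_\theta^{n-j}P|_1\Big).
\end{equation}
The terms of $\cB(X,V)$ containing $V_\psi$ are $(X_\theta^\perp\cdot V_\psi,-X_\theta\cdot V_\psi)$. We can therefore solve for $V_\psi$, and obtain for $\beta_2\ge1$
\begin{equation}\label{norm}
|\del^\beta P|_1\le C\big(|R_\beta|_0+|\del^{\beta+(1,-1)}P|_1+|\del^{\beta-(0,1)}P|_1\big).
\end{equation}

By induction, $|P|_k\le C(1+|Z|_k)$ for $k\ge2$, with $C$ depending on $|Z|_{k-1}$ and $|DQ|_k$. Regard $DQ$ as given. By Lemma~\ref{ell}, \eqref{elsasser} is then a transport system with a locally Lipschitz nonlinearity in each $C^{k,1/2}$. Picard iteration, uniqueness in $C^{1,1/2}$, and Gronwall's inequality prove the first claim.

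For the second claim, fix $\bar n$ and define
\[
\sfm_\beta=\frac{\tau^{|\beta|}\epsilon^{\beta_2}}{|\beta|!\,M_{|\beta|}},\qquad \langle f\rangle=\sum_{1\le|\beta|\le\bar n}\sfm_\beta|\del^\beta f|_1 .
\]
All constants below are independent of $\bar n$. By \eqref{logconv}, $\binom\beta{\beta'}\sfm_\beta\le\sfm_{\beta'}\sfm_{\beta-\beta'}$. Summing \eqref{tang} and \eqref{norm} gives, for small $\tau$,
\[
\langle P\rangle\le C\epsilon\langle P\rangle+C\big(\tau+\langle Z\rangle+\langle Z\rangle^2+\langle Z\rangle\langle P\rangle\big),
\]
with $C$ independent of $\epsilon$. Fix $\epsilon$ small. Then $\langle P\rangle\le C(\tau+\langle Z\rangle)$ as long as $\langle Z\rangle\le c$.

A term of $[\del^\beta,D]f$ in which $j\ge1$ derivatives fall on $D$ contains a derivative $\del^{\beta''}f$ with $|\beta''|=|\beta|-j+1$. Since $D$ is analytic, its coefficient times $\sfm_\beta$ is at most $C(C\tau)^{j-1}|\beta''|\sfm_{\beta''}$ in $C^{1,1/2}$. Thus, with both sums over $1\le|\beta|\le\bar n$,
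\[
\sum\sfm_\beta|[\del^\beta,D]f|_1\le C\sum|\beta|\,\sfm_\beta|\del^\beta f|_1 .
\]
Define
\[
A_\beta(t)=|\del^\beta Z(0)|_1+\int_0^t\Big(|\del^\beta U|_1+|\del^\beta P|_1+\sum_\pm|[\del^\beta,D]Z^\pm|_1\Big).
\]
By \eqref{elsasser}, $|\del^\beta Z|_1\le CA_\beta$. Take $\tau=\tau_0e^{-\Lambda t}$ and $\mathcal A=\sum\sfm_\beta A_\beta$. While $\mathcal A$ is small,
\[
\frac{d\mathcal A}{dt}\le C(\tau_0+\mathcal A)+(C-\Lambda)\sum|\beta|\,\sfm_\beta A_\beta,\qquad \mathcal A(0)\le C\tau_0 .
\]
Choose $\Lambda\ge C$ and then $\tau_0$ small. We get $\mathcal A\le C\tau_0$ on the whole time interval, which proves the claim.
\end{proof}

\subsection{Local existence in analytic spaces}

\begin{proposition}\label{CK}
Let $Z^0$ be an admissible analytic state that satisfies the constraints, with $\|\nabla^nZ^0\|_\infty\le A^{n}n!$ for $n\ge1$ and chord--arc constant at least $\delta$. Then \eqref{F} has a solution that is analytic in $(t,a)$ for $|t|<t_0$, where $t_0$ depends only on $K,D,A,\delta$. Two admissible solutions with the same datum coincide.
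\end{proposition}

\begin{proof}
Take $d=2$, $\chi_1=1$ and $m=1$. Equation \eqref{F} determines a formal power series $Z$ in $t$, with smooth real coefficients. The formal series $Z^\lambda$ in $(t,\lambda)$ satisfies \eqref{Flambda}. Let $e(t,\lambda)$ be the series whose coefficients are the $Y$ norms of those of $Z^\lambda-Z^0$. Let $e'$ be $\del_{\lambda_1}e+\del_{\lambda_2}e$ with its constant term removed. By \eqref{chain}, the series $(\lambda,Z^\lambda-Z^0)$ is majorized in $\C^2\times Y^1$ by
\[
E=C(1+\lambda_2)(\lambda_1+\lambda_2+e+e').
\]
By Corollary~\ref{Fj} with $p_i=2$, the series $\del_te$ is majorized by $C/(1-CE/\delta)$. Also, $e(0,\lambda)$ has a convergent majorant that depends only on $A$. By induction on the power of $t$, $e$ is majorized by the solution of the corresponding scalar equation. That solution converges, by the Cauchy--Kovalevskaya theorem.

We obtain a solution that is holomorphic in $t$, with values in every $Y^n$. Since $H\circ g_\lambda=H(\gamma\circ g_\lambda)$ is holomorphic in $\lambda$, the function $Q$ is analytic in $\theta$. Lemma~\ref{bulk}, with $M_n=1$, shows that $Z$ is analytic in $a$, locally uniformly in $t$. The Fourier--Chebyshev coefficients of $Z$ thus decay exponentially in each index, so $Z$ is jointly analytic.

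For uniqueness, let $W$ be the difference of two solutions, near a time at which they agree. Then $\del_tW=F'(Z)W+f$ with $\|f\|_Y\le C_\delta\|W\|_{Y^1}^2$. The Landau--Kolmogorov inequality for the flows of $\del_\theta$ and $\del_*$ gives $\|W\|_{Y^1}^2\le C\|W\|_Y\|W\|_{Y^2}$. The same inequality provides the time continuity needed in Proposition~\ref{lin}. That proposition and Gronwall's inequality give $W=0$.
\end{proof}

\subsection{Bounds that are uniform in the gap}

Let $\Theta_\beta$ be the coefficient of $\lambda^\beta$ in $(\lambda,Z^\lambda-Z)$. For a smooth solution and $|\beta|\ge2$, equation \eqref{Flambda} gives
\begin{equation}\label{coef}
\del_tZ_\beta=F'(Z)Z_\beta+\sum_{j\ge2}\ \sum_{\substack{\beta^1+\dots+\beta^j=\beta\\ \beta^i\ne0}}F_j[\Theta_{\beta^1},\dots,\Theta_{\beta^j}].
\end{equation}

\begin{proposition}\label{smooth}
Let $Z$ be a smooth admissible solution on $[0,T)$ with an analytic datum. Every space-time derivative of $Z$ and $H$ is bounded in terms of $K$, $T$ and finitely many derivatives of the datum. The bound for $\|\del_tZ\|_{Y^3}$ depends only on $K$, $T$ and the $C^{10}$ norm of $(Z(0),D)$.
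\end{proposition}

\begin{proof}
Take $d=2$, $\chi_1=1$, $m=1$ and $p_i=2$. Then $M_S\le(2j)!$, so Corollary~\ref{Fj} bounds each $F_j$ independently of $\delta$. The quantity $E_n=1+s_0+\dots+s_n$ is equivalent to $1+\|Z\|_{Y^n}$, and $E_3\le C$.

Let $|\beta|=n\ge4$. By \eqref{sn}, the sum in \eqref{coef} is bounded by products of factors $E_{|\beta^i|+1}$. Each index is at most $n$, and at most one index in each product equals $n$. So the sum is at most $C(E_{n-1})E_n$. Proposition~\ref{lin} and Gronwall's inequality bound $E_n$, by induction on $n$. The bound on $E_4$ controls $\|\del_tZ\|_{Y^3}$, by \eqref{Flambda}.

Now $\gamma$ is bounded in every $C^k$. So is $H$, by Proposition~\ref{vac}, and so is $Z$, by Lemma~\ref{bulk}. For time derivatives, differentiate \eqref{F} and use Lemma~\ref{ell} and \eqref{vacest}.
\end{proof}

We say that the family $g_\lambda$ is \emph{matched to order $2m$} if \eqref{angle} holds and, uniformly in time,
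\begin{equation}\label{match}
|\gamma_\beta(\theta)-\gamma_\beta(\theta')|\le C|\gamma(\theta)-\gamma(\theta')|^{1-|\beta|\mu}\qquad(1\le|\beta|<2m).
\end{equation}

\begin{proposition}\label{gevrey}
In the setting of Proposition~\ref{smooth}, suppose that $g_\lambda$ is matched to order $2m$. Fix $t_1<T$ and define $M_n$ by \eqref{Mn}, with $\delta=\delta(t_1)$. Then, for $t\le t_1$ and $n\ge1$,
\[
\|\nabla^nZ(t)\|_\infty+\|\del_\theta^nH(t)\|_\infty+\|\nabla^nh(t)\|_\infty\le C^nn!M_n,
\]
where $C$ does not depend on $t_1$.
\end{proposition}

\begin{proof}
\emph{Step 1: The recursion.} Put $p(n)=\min\{n,2m\}$ and $s_n'=\sum_{|\beta|=n}\|\Theta_\beta\|_{(p(n))}$. For $n<2m$ we have $s_n'\le C$, by \eqref{match} and Proposition~\ref{smooth}. For $n\ge2m$ we have $s_n'\le Cn(s_n+s_{n+1})$, by \eqref{sn}. Apply Proposition~\ref{lin} and Corollary~\ref{Fj} to \eqref{coef}:
\begin{equation}\label{rec}
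s_n(t)\le Cs_n(0)+\int_0^t\sum_{j\ge2}C^j\sum_{\substack{n_1+\dots+n_j=n\\ n_i\ge1}}M_S\,s_{n_1}'\cdots s_{n_j}',\qquad S=\sum_ip(n_i).
\end{equation}

\emph{Step 2: Two combinatorial bounds.} In \eqref{rec},
\begin{equation}\label{comb}
M_S\prod_iM_{n_i-1}\le C^jM_{n-2},\qquad \sum_{n_1+\dots+n_j=n}\ \prod_in_i^{-2}\le C^jn^{-2}.
\end{equation}
The second bound follows by iterating the case $j=2$.

For the first, start from $M_S\le S^2M_{S-2}\le C^jM_{S-2}$. If $n_i\le2m$, then $M_{n_i-1}\le(2m)!$ and $n_i=p(n_i)$. If some $n_i>2m$, then $S-2\ge2m-1$, because $j\ge2$. For any $l\ge S-2$, \eqref{logconv} with $q=2m-1$ then gives
\[
M_lM_{n_i-1}\le(2m)!\,M_{l+n_i-p(n_i)}.
\]
Apply this to each such $i$ in turn. The final index is $S-2+\sum(n_i-p(n_i))=n-2$.

\emph{Step 3: Induction.} Let $L(t)=L_0e^{\Lambda t}$ and fix $\bar n$. We claim that
\begin{equation}\label{ansatz}
s_n(t)\le L(t)^{n-2}M_{n-2}\,n^{-3}\qquad(3\le n\le\bar n),
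\end{equation}
for suitable $L_0,\Lambda$ independent of $\bar n$ and $t_1$.

The datum is analytic, so $s_n(0)\le C^n$. For large $L_0$, the first term of \eqref{rec} is therefore at most a quarter of the right side of \eqref{ansatz}. Suppose that \eqref{ansatz} holds up to time $t$. Since $s_2\le C$, Step 1 gives
\begin{equation}\label{sprime}
s_n'\le CL^{n-1}M_{n-1}\,n^{-2}\qquad(1\le n<\bar n).
\end{equation}
By \eqref{comb}, the integrand in \eqref{rec} is at most
\[
\sum_{j\ge2}C^jL^{n-j}M_{n-2}\,n^{-2}\le C'L^{n-2}M_{n-2}\,n^{-2},
\]
provided that $L_0\ge2C$. Integration in time gains the factor $1/(\Lambda(n-2))$. For $\Lambda\ge12C'$ we recover \eqref{ansatz} with an extra factor $1/2$. The claim follows by continuity in $t$.

\emph{Step 4: The vacuum field and the interior.} Expand $H\circ g_\lambda=H(\gamma\circ g_\lambda)$ in powers of $\lambda$. By \eqref{vacest}, \eqref{comb} and \eqref{sprime}, the coefficients of order $n$ have total $C^{3,1/2}$ norm at most $C^nM_n$. The second formula in \eqref{sn}, applied to $H$, gives
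\[
|\del_\theta^nH|_3\le C^{n+1}n!M_n .
\]
By Leibniz's rule and \eqref{logconv}, $DQ$ satisfies the hypothesis of Lemma~\ref{bulk}. This gives the bound for $Z$.

The function $\bar h$ is holomorphic in $\cV$, and $\bar h^{(n)}\circ\gamma=(\gamma_\theta^{-1}\del_\theta)^n\overline H$. Each term in the expansion of the right side contains derivatives of $\gamma_\theta$ and $H$ whose orders $n_i$ add up to $n$. Since $\prod M_{n_i}\le M_n$, the sum is at most $M_n$ times its bound in the analytic case, which is $C^{n+1}n!$. On $\cW$, Schwarz reflection across a line or circle gives $|\bar h^{(n)}|\le C^{n+1}n!$. The maximum principle completes the proof.
\end{proof}

\section{Breakdown of analyticity}\label{S6}

\subsection{Arbitrary contact}

We first show that the interface inherits any loss of regularity in $Q$.

\begin{lemma}\label{inherit}
Let $\gamma$ be smooth on $[0,T]\times\T$, and let $\sigma\ge1$. If $\gamma(t)$ is bounded in $G^\sigma$ for $t$ near $T$, then $Q(T)\in G^\sigma$.
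\end{lemma}

\begin{proof}
The Fourier coefficients of $\gamma-(\theta,0)$ satisfy $|\hat\gamma_n|\le Ce^{-c|n|^{1/\sigma}}$ and $|\del_t^3\hat\gamma_n|\le C$ on a fixed time interval. The Landau--Kolmogorov inequality gives $|\del_t^2\hat\gamma_n|\le Ce^{-c|n|^{1/\sigma}/3}$. Hence $\gamma_{tt}$ is bounded in $G^\sigma$. By \eqref{P} and \eqref{F}, $Q_\theta=\gamma_\theta\cdot(D^2\gamma-\gamma_{tt})$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $[0,T^*)$ be the largest subinterval of $[0,T)$ on which $Z$ is analytic. By Proposition~\ref{CK}, $T^*>0$. On this interval take $d=3$ and
\[
\chi_i=\frac{e_i\cdot\gamma_\theta}{|\gamma_\theta|^2}\qquad(i=1,2),
\]
where $e_1,e_2$ is the standard basis of $\R^2$. These functions have bounded derivatives of all orders, by Proposition~\ref{smooth}. The vector $\chi_i\gamma_\theta$ is the orthogonal projection of $e_i$ onto the tangent line. It does not depend on the direction in which the arc is traversed. So \eqref{angle}, which always holds with $\mu=1/2$, implies \eqref{match} with $m=1$. Proposition~\ref{gevrey} gives \eqref{main} for $t<T^*$.

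If $T^*<T$, then $\delta(T^*)>0$, so $Z(t)$ is uniformly analytic for $t<T^*$. Proposition~\ref{CK}, applied at a time close to $T^*$, contradicts the maximality of $T^*$. This proves (1). Statement (2) follows from \eqref{main} and Proposition~\ref{smooth}. If $\Gamma(T)$ is embedded, the same continuation argument applies at $T$.

Suppose instead that $\gamma(T,\theta_+)=\gamma(T,\theta_-)$ with $\theta_+\ne\theta_-$. Then $\omega(\gamma(t,\theta))\le C(|\theta-\theta_+|+T-t)$. By \eqref{vacest} with $j=0$,
\[
|H(T,\theta)|\le C\exp\big(-c|\theta-\theta_+|^{-1/2}\big).
\]
So $Q(T)$ vanishes to infinite order at $\theta_+$. It is not identically zero, since $\int_\T H\cdot\gamma_\theta\,d\theta=\eta_1+\eta_2$ at all times. Thus $Q(T)$ is not analytic, and Lemma~\ref{inherit} gives the last claim.
\end{proof}

\subsection{Contact of order \texorpdfstring{$2m$}{2m}}

\begin{proof}[Proof of Theorem~\ref{T2}]
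Near the splash, the definition gives $w(t,y)\asymp\rho^{2m}+y^{2m}$. Hence $\delta(t)\asymp\rho^{2m}$.

\emph{Step 1: Upper bound.} The two arcs are traversed in opposite directions. After an analytic change of the label $\theta$, we may assume that both points $\gamma(\tS,\theta_\pm\pm\vs)$ have abscissa $y=\vs+O(\vs^{2m})$. To find such a change, approximate a smooth one by the identity plus a trigonometric polynomial with the same jets at the two labels. Put
\[
\Delta(t,\vs)=\gamma(t,\theta_++\vs)-\gamma(t,\theta_--\vs),\qquad \ell=\rho+|\vs| .
\]
Then $\Delta(\tS,\vs)=O(\vs^{2m})$. By smoothness in time, $|\del_\vs^n\Delta|\le C\ell^{2m-n}$ for $n\le2m$.

Choose $\chi_1,\chi_2$ independent of time, with $\chi_1=\pm1$ and $\chi_2=0$ near $\theta_\pm$, and $\chi_1^2+\chi_2^2>0$ everywhere. Conditions \eqref{angle} and \eqref{match} need checking only for $t$ near $\tS$ and for pairs $\theta=\theta_++\vs$, $\theta'=\theta_--\vs'$ near the splash labels. All other pairs satisfy a uniform chord--arc bound.

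Let $l=|\gamma(\theta)-\gamma(\theta')|$. Then $l\ge c\ell^{2m}$, and therefore $|\vs-\vs'|\le C(l+|\Delta|)\le Cl$. Only $\beta=(n,0,0)$ gives a nonzero $\gamma_\beta$ here. For $1\le n<2m$,
\[
|\gamma_\beta(\theta)-\gamma_\beta(\theta')|\le|\del_\vs^n\Delta|+C|\vs-\vs'|\le Cl^{1-n\mu}.
\]
This is \eqref{match}, and the case $n=1$ implies \eqref{angle}. Proposition~\ref{gevrey} now proves (1), and also the first half of (3). Derivative bounds of this form are preserved when we return to the original labels.

\emph{Step 2: A lower bound for the field.} We claim that, for one of the two signs and all small $\vs>0$,
\begin{equation}\label{lower}
|H(t,\theta_+\pm\vs)|\ge\exp(-C\vs^{1-2m})\qquad\text{whenever }0\le\rho\le\vs .
\end{equation}
Testing \eqref{phi} with the negative part of $\phi$ shows that $\phi\ge0$. Near $\cW_1$, the horizontal mean of $\phi$ is affine in $x_2$, with slope $\eta_1/2\pi$. So $\phi\ge c$ at some point a fixed distance below $\cW_1$.

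The vacuum is connected for $t<\tS$, and outside the neck it converges smoothly. So this point is joined to one end of the neck by a Harnack chain of bounded length. Continue the chain along the midline of the neck, to the abscissa of $\gamma(t,\theta_+\pm\vs)$. That abscissa has size comparable to $\vs$. Since $w\ge cy^{2m}$, the number of balls needed is at most
\[
C\int_{c\vs}^1y^{-2m}\,dy\le C\vs^{1-2m}.
\]
Harnack's inequality and Hopf's lemma at scale $w$ give \eqref{lower} for $t<\tS$. It holds at $\tS$ by continuity.

\emph{Step 3: Sharp Gevrey order.} We may assume $1<\sigma<\sigma_m$. Both $Q(\tS)$ and $H(\tS)$ vanish to infinite order at $\theta_+$. If $Q(\tS)\in G^\sigma$, Taylor's formula gives
\[
Q(\tS,\theta_+\pm\vs)\le\inf_nC^{n+1}n!^{\sigma-1}\vs^n\le C\exp(-c\vs^{-1/(\sigma-1)}).
\]
This contradicts \eqref{lower}, because $1/(\sigma-1)>2m-1$. If $h(\tS)\in G^\sigma$, we apply Taylor's formula to the holomorphic function $\bar h$ along the arc and reach the same contradiction. Lemma~\ref{inherit} completes the proof of (2).

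\emph{Step 4: Sharp radius.} On the interval $|\theta-\theta_+|\le\rho$ we have $\omega\le C\rho^{2m}$. So \eqref{vacest} gives $Q\le\exp(-c_1\rho^{1-2m})$ there, for small $\rho$.

Suppose that $Q(t)$ is holomorphic and bounded by $\mathsf M$ on $|\operatorname{Im}\theta|<A\rho$. Apply Hadamard's three-circles theorem to $Q(t,\theta_++\frac\rho2(z+z^{-1}))$ on $1\le|z|\le A$, and evaluate at $z=\pm\sqrt A$. The corresponding offset is $\vs\ge\max\{\rho,\rho\sqrt A/2\}$. By \eqref{lower},
\[
\log\mathsf M\ge c_1\rho^{1-2m}-C(\rho\sqrt A)^{1-2m}.
\]
Taking $A$ large proves (3).
\end{proof}

\section{Forward-in-time splash--squeeze construction}\label{S7}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Step 1: A reference state.} Take a smooth orientation-preserving immersion of $\Sigma$ in the chamber that maps $\{\psi=-1\}$ onto the floor. Arrange that two crests of its upper boundary close around $\cW_2$ and touch at one point, with gap $y^{2m}$, and that the map is otherwise injective. Approximate it in $C^{2m+2}$ by a map $X^*$ such that $X^*-(\theta,0)$ is a polynomial in $\psi$ and $e^{\pm i\theta}$. Keep the factor $1+\psi$ in the second component, and keep the jets of order $2m+1$ of the boundary curve at the two contact labels $\theta_\pm$. Then $X^*$ is analytic, has the same topology, and has gap $y^{2m}+O(y^{2m+2})$.

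Choose a trigonometric polynomial $\varphi_0$ with $\varphi_0'(\theta_\pm)<0$, and put $\varphi=(1+\psi)\varphi_0(\theta)$. For any analytic $X$ close to $X^*$, define
\begin{equation}\label{data}
D=J^{-1}\del_\theta,\qquad B=DX,\qquad U=J^{-1}(\varphi_\psi X_\theta-\varphi_\theta X_\psi).
\end{equation}
These fields have the stream functions $-\psi$ and $-\varphi$, so they are divergence-free. They satisfy the tangency conditions, and $B\ne0$. On the interface, $N\cdot U=-\varphi_0'/|\gamma_\theta|$, which is positive at both contact labels. Let $Z^*$ be the state obtained from $X^*$.

Fix a small square around the contact point. For all states sufficiently close to $Z^*$ in $C^{2m}$, we have $\del_tw\le-c$ and $\del_y^{2m}w\ge c$ in this square, and self-contact can occur only well inside it.

\emph{Step 2: The gap closes.} Consider an analytic datum that is close to the reference state in $C^{10}$, with an embedded interface and small minimal gap $\epsilon$. Follow its analytic solution for as long as $t\le1$, $\|Z(t)-Z(0)\|_{Y^3}\le1$, and the interface stays a fixed distance from $\cW$. Proposition~\ref{smooth} gives $\|\del_tZ\|_{Y^3}\le C$, independently of $\epsilon$. So these conditions cannot fail before a time $T_0>0$ independent of $\epsilon$.

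By Proposition~\ref{smooth}, the solution is regular. By Theorem~\ref{T1}, it continues until either $T_0$ or self-contact. Take $T_0$ small enough that $\del_tw\le-c$ persists. If $\epsilon<cT_0$, the gap closes at a time $\tS\le C\epsilon$.

For $m=1$, the function $w(\tS,\cdot)$ is uniformly convex and has minimum zero. The splash is therefore of order $2$, and the conditions we imposed on the datum are open. The data with $\mathbf a=0$ in the next step show that they can be met.

\emph{Step 3: Prescribing the order of contact.} For $0\le j\le2m-2$, choose trigonometric polynomials $\pi_j(\theta)$ that equal $y^j+O(y^{2m+1})$ on the upper arc and $O(y^{2m+1})$ on the lower arc. Let $e'$ be the unit vector in the $y'$ direction. For $\mathbf a=(\mathsf a_1,\dots,\mathsf a_{2m-2})$ in the cube $|\mathsf a_j|\le A\epsilon$, put
\[
X^{\mathbf a}=X^*+(1+\psi)\Big(\epsilon\pi_0+\sum_{j=1}^{2m-2}\mathsf a_j\pi_j\Big)e',
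\]
and define the fields by \eqref{data}. The initial gap is
\[
y^{2m}+\epsilon+\sum_j\mathsf a_jy^j+O(y^{2m+1}).
\]
For fixed $A$ and small $\epsilon$, it is positive. These data are bounded in every $C^k$, uniformly in $\mathbf a$, $A$ and $\epsilon$ when $A\epsilon$ is small. By Step 2 and Proposition~\ref{smooth}, the gap closes at a time $\tS(\mathbf a)\le C\epsilon$. Moreover, $w(\tS)-w(0)=O(\epsilon)$ in $C^{2m+1}$, with a constant independent of $A$.

Both $\tS(\mathbf a)$ and $w(\tS(\mathbf a),\cdot)$ depend continuously on $\mathbf a$. Indeed, if $\mathbf a_n\to\mathbf a$, the uniform bounds give a subsequence along which the splash times tend to some $t'$ and the solutions converge smoothly. The limit has minimal gap at least $c(t'-t)$ for $t<t'$, and zero at $t'$. By uniqueness it is the solution for $\mathbf a$, and $t'=\tS(\mathbf a)$.

Let $y_{\mathbf a}$ be the unique zero of $\del_y^{2m-1}w(\tS,\cdot)$ in the square. It is continuous in $\mathbf a$, and $y_{\mathbf a}=O(\epsilon)$. For $1\le j\le2m-2$,
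\[
c_j(\mathbf a):=\frac1{j!}\del_y^jw(\tS,y_{\mathbf a})=\mathsf a_j+O(\epsilon)+O(A\epsilon^2).
\]
Choose $A$ large and then $\epsilon$ small. The map $\mathbf a\mapsto(\mathsf a_j-c_j(\mathbf a))_j$ sends the cube into itself. By Brouwer's theorem, there is an $\mathbf a$ for which all the $c_j$ vanish. For this $\mathbf a$, Taylor's formula and $\del_y^{2m}w\ge c$ give
\[
w(\tS,y)-w(\tS,y_{\mathbf a})\asymp(y-y_{\mathbf a})^{2m}.
\]
The minimum of $w(\tS,\cdot)$ is zero, so $w(\tS,y_{\mathbf a})=0$. The splash has order exactly $2m$.

\emph{Step 4: The squeezed field.} At time $\tS$, each of the two vacuum components is an annulus bounded by one wall and one Jordan curve. The limit potential $\phi$ is harmonic, vanishes on the Jordan curve, and is constant on the wall, where its flux is $\eta_i>0$. After a conformal map onto a round annulus, $\phi$ is a nonconstant affine function of $\log|z|$. So it has no interior critical points. By Hopf's lemma, $h\ne0$ on the boundary away from $p_{\mathrm S}$. Finally, $h(\tS,p_{\mathrm S})=0$ by \eqref{vacest}.
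\end{proof}

\end{document}
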